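\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A short proof of a global sup-norm bound for $\GL(3)$ cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an arithmetically normalized spherical Hecke--Maa{\ss} cusp form for $\PGL_3(\ZZ)$, tempered at infinity, with Laplace eigenvalue $\lambda_\phi$. We give a short proof of the global bound
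\[\|\phi\|_\infty\ll_\eps\lambda_\phi^{3/4+\eps},\]
which contains the bound $\lambda_\phi^{39/40+\eps}$ of Blomer, Harcos and Maga. The value of $\phi$ at a point is bounded by its $L^2$-mass on a small ball, and this mass is bounded by a Rankin--Selberg integral. No pointwise estimate for Bessel, Whittaker or spherical functions is needed.
\end{abstract}

\maketitle

\section{Introduction}

The sup-norm problem asks how large an eigenfunction of the Laplacian can be in terms of its eigenvalue. On a locally symmetric space of dimension $d$ and rank $\ell$, the benchmark is due to Sarnak~\cite{Sa}: a joint eigenfunction $\phi$ of the invariant differential operators, with Laplace eigenvalue $\lambda_\phi\geq 1$, satisfies
\begin{equation}\label{sarnak}
\|\phi|_\Omega\|_\infty\ll_\Omega\lambda_\phi^{(d-\ell)/4}\|\phi\|_2
\end{equation}
on every compact set $\Omega$. In general the restriction to $\Omega$ cannot be dropped. Brumley and Templier~\cite{BT} found that cusp forms on $\GL_n$ exceed this size high in the cusp when $n\geq 6$.

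For $n=3$ the exponent in \eqref{sarnak} is $3/4$. A global bound with exponent $5/2+\eps$ was given in \cite{BT}. Blomer, Harcos and Maga~\cite{BHM} then reached $39/40+\eps$ for arithmetically normalized Hecke--Maa{\ss} cusp forms that are tempered at infinity, and the recent paper \cite{FT} lists their result as the best one known. The purpose of this note is to prove their theorem by a simpler argument, which also lowers the exponent to $3/4+\eps$.

We identify the symmetric space $\RR^\times\bs\GL_3(\RR)/\mathrm{O}_3(\RR)$ with the group $\Hc_3$ of matrices
\[z=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix}\begin{pmatrix}y_1y_2&&\\&y_1&\\&&1\end{pmatrix},
\qquad x_1,x_2,x_3\in\RR,\quad y_1,y_2>0,\]
and we put $X:=\GL_3(\ZZ)\bs\Hc_3$. As in \cite{BHM}, a Hecke--Maa{\ss} cusp form $\phi$ on $X$ is called \emph{arithmetically normalized} if $\lambda_\phi(1,1)=1$ in the expansion \eqref{fourier}--\eqref{fm} below. We prove a pointwise bound and deduce the global one from it.

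\begin{theorem}\label{pointwise}
Suppose that the Hecke--Maa{\ss} cusp form $\phi$ on $X$ is arithmetically normalized and tempered at infinity. If $z\in\Hc_3$ satisfies $y_1,y_2\geq\sqrt3/2$, then for all $\eps,A>0$,
\[\phi(z)\ll_{\eps,A}\lambda_\phi^{3/4+\eps}\left(1+\frac{\max(y_1^2y_2,\,y_1y_2^2)}{\lambda_\phi^{3/2}}\right)^{-A}.\]
\end{theorem}

\begin{theorem}\label{global}
For $\phi$ as in Theorem~\ref{pointwise} and all $\eps>0$,
\[\|\phi\|_\infty\ll_\eps\lambda_\phi^{3/4+\eps}.\]
In particular, $\|\phi\|_\infty\ll_\eps\lambda_\phi^{39/40+\eps}$, which is \cite[Thm.~3]{BHM}.
\end{theorem}

\begin{remarks}
Under these hypotheses $\|\phi\|_2^2\asymp L(1,\phi,\mathrm{Ad})$ by \cite[Lemma~1]{B}. If $\phi$ is a symmetric square lift, this is $\gg_\eps\lambda_\phi^{-\eps}$ by \cite[Cor.~C]{RW}. For such forms, therefore, \eqref{sarnak} holds on all of $X$ up to a factor $\lambda_\phi^\eps$. The two intermediate pointwise bounds \cite[Thms.~1--2]{BHM} are neither used nor reproved here. The first of them is sharper than Theorem~\ref{pointwise} in part of the cusp, and the second also applies to forms that are not tempered.
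\end{remarks}

The proof in \cite{BHM} balances two estimates. One comes from bounding the Fourier--Whittaker expansion term by term, and rests on the behavior of the $K$-Bessel function in its transition range. The other comes from the pre-trace formula, and rests on the decay of spherical functions and a count of integral matrices in four cases. We use a single argument at all points of $X$. By duality we may assume that $y_1\geq y_2$, and we consider the ball of radius $r\asymp 1/y_2$ around $z$. Passing from a unit ball to this smaller one costs a factor $r^{-2}\asymp y_2^2$ in the square of \eqref{sarnak}, at least for $y_2\leq\lambda_\phi^{1/2}$. The ball wraps around the cusp $O(y_1^2/y_2)$ times. The total loss is thus $y_1^2y_2=\det z$, and this is exactly the factor that the Rankin--Selberg integral saves.

Both ingredients have precedents. Lemma~\ref{mass} is the classical Rankin--Selberg unfolding (cf.\ \cite[Section~7.4]{G}). A closely related bound for the local $L^2$-mass of cusp forms on $\GL_n$ in a Siegel domain is due to Nelson~\cite[Thm.~18.1]{N}. Lemma~\ref{local} is the usual proof of \eqref{sarnak} (cf.\ \cite{Sa,BP}) with a rescaled test function, and the idea of controlling eigenfunctions by their mass on small balls appears in the work of Hezari--Rivi\`ere~\cite{HR} and Sogge~\cite{So}. We follow \cite{BHM} in the use of the dual form and of the arithmetic bound \eqref{RS}. Our contribution is to combine the two lemmas at the radius $r\asymp1/\min(y_1,y_2)$.

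Sections~\ref{sec:spherical} and \ref{sec:fourier} state the standard results that we quote. The proof occupies Sections~\ref{sec:mass}--\ref{sec:global}.

\section{Archimedean parameters and the spherical transform}\label{sec:spherical}

We give $\Hc_3$ the invariant metric defined by the Killing form, and write $B(z,r)$ for the closed ball of radius $r$ around $z$. The invariant measure is
\[dz=dx_1\,dx_2\,dx_3\,\frac{dy_1\,dy_2}{(y_1y_2)^3}.\]
Let $\af^*:=\{\tau\in\RR^3:\tau_1+\tau_2+\tau_3=0\}$, with the norm $|\cdot|$ induced by the metric. The Weyl group $S_3$ acts on this plane by permuting the coordinates. For $\tau\in\af^*_\CC$ we put
\[H_\tau(z):=y_1^{1-i\tau_3}y_2^{1+i\tau_1},\qquad\omega_\tau(z):=\int_{\SO_3(\RR)}H_\tau(kz)\,dk,\]
where $dk$ is the Haar probability measure.

From now on, $\phi$ is as in Theorem~\ref{pointwise}. Temperedness means that $\phi$ has the same eigenvalues under the invariant differential operators as $H_t$, for some real $t\in\af^*$. We write
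\[T:=\lambda_\phi^{1/2}=\left(1+\tfrac12(t_1^2+t_2^2+t_3^2)\right)^{1/2}\asymp 1+|t|.\]

Let $f\in C_c^\infty(\Hc_3)$ be radial, that is, left-invariant under $\SO_3(\RR)$. Its spherical transform is $\hat f(\tau):=\int_{\Hc_3}f(u)\omega_\tau(u)\,du$. We need three textbook facts from \cite[Ch.~IV, \S2 and \S7]{He}. The first is the mean value property: the radial average of $u\mapsto\phi(zu)$ is $\phi(z)\omega_t(u)$, so that
\begin{equation}\label{meanvalue}
\int_{\Hc_3}f(u)\phi(zu)\,du=\hat f(t)\phi(z).
\end{equation}
The second is the Plancherel formula. Its density is a constant times $\prod_{j<k}(\tau_j-\tau_k)\tanh\frac\pi2(\tau_j-\tau_k)$, whence
\begin{equation}\label{plancherel}
\int_{\Hc_3}|f(u)|^2\,du\ll\int_{\af^*}|\hat f(\tau)|^2(1+|\tau|)^3\,d\tau.
\end{equation}
The third is the Paley--Wiener theorem. Say that an entire function $h$ on $\af^*_\CC$ has \emph{type $r$} if $h(\tau)(1+|\tau|)^Ne^{-r|\Im\tau|}$ is bounded for each $N$. Then every $S_3$-invariant function of type $r$ is the spherical transform of a smooth radial function supported in $B(1,r)$, where $1$ is the identity matrix.

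\section{The Fourier--Whittaker expansion}\label{sec:fourier}

Let $\U_n$ be the group of upper-triangular unipotent $n\times n$ matrices, let $w$ be the antidiagonal $3\times3$ permutation matrix, and put $e(x):=e^{2\pi ix}$. The standard Jacquet--Whittaker function $W_t$ is defined, through analytic continuation in $t$, by
\[\int_{\U_3(\RR)}H_t(wuz)\,e(-u_{12}-u_{23})\,du=e(x_1+x_2)\,W_t(y_1,y_2).\]
Permuting the $t_j$ multiplies $W_t$ by a constant of modulus one, so their order is immaterial for us.

It is convenient to use on $\Hc_3$ the coordinates $x_1$, $x_3$, $z_2:=x_2+iy_2$ and $D:=\det z=y_1^2y_2$, in which
\begin{equation}\label{measure}
dz=\frac12\,dx_1\,dx_3\,\frac{dx_2\,dy_2}{y_2^2}\,\frac{dD}{D^2}.
\end{equation}
A matrix $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\SL_2(\ZZ)$, placed in the upper left corner of $\GL_3(\ZZ)$, sends $x_1$ to $cx_3+dx_1$, sends $z_2$ to $\gamma z_2$, and fixes $D$. Hence the Fourier--Whittaker expansion \cite[(6.2.1)]{G} takes the form
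\begin{equation}\label{fourier}
\phi(z)=\sum_{m=1}^\infty\ \sum_{\gamma\in\U_2(\ZZ)\bs\SL_2(\ZZ)}e(mcx_3+mdx_1)\,\phi_m(\gamma z_2,D),
\end{equation}
where, with $y_1=(D/y_2)^{1/2}$,
\begin{equation}\label{fm}
\phi_m(z_2,D):=\sum_{n\neq0}\frac{\lambda_\phi(m,|n|)}{m|n|}\,e(nx_2)\,W_t(my_1,|n|y_2).
\end{equation}

We use one fact about the coefficients and one about $W_t$. The convexity bound for the Rankin--Selberg $L$-function, due to Brumley~\cite[Cor.~2]{Br} and Li~\cite[Thm.~2]{L}, gives
\begin{equation}\label{RS}
\sum_{m,n\geq1}\frac{|\lambda_\phi(m,n)|^2}{(m^2n)^s}\ll_{s,\eps}T^\eps,\qquad s>1,\quad\eps>0.
\end{equation}
The archimedean Rankin--Selberg integral was evaluated by Stade~\cite[Thm.~1.1]{St}; see \cite[Prop.~2]{B} for the present normalization. With $\Gamma_\RR(s):=\pi^{-s/2}\Gamma(s/2)$, his formula reads
\begin{equation}\label{stade}
\int_0^\infty\!\!\int_0^\infty|W_t(y_1,y_2)|^2(y_1^2y_2)^s\,\frac{dy_1\,dy_2}{(y_1y_2)^3}
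=\frac1{4\Gamma_\RR(3s)}\prod_{j,k=1}^3\frac{\Gamma_\RR(s+it_j-it_k)}{\Gamma_\RR(1+it_j-it_k)},\qquad s\geq1.
\end{equation}
Both facts also enter the proof in \cite{BHM}, the second through the comparison of the arithmetic normalization with the $L^2$-normalization.

\section{An upper bound for the mass in the cusp}\label{sec:mass}

Consider the region
\[\Sc:=\{z\in\Hc_3:\ 0\leq x_1,x_3\leq1,\ |x_2|\leq1,\ y_2\geq1/2\}.\]

\begin{lemma}\label{mass}
For all $s>1$ and $\eps>0$,
\[\int_\Sc|\phi(z)|^2(\det z)^s\,dz\ll_{s,\eps}T^{3(s-1)+\eps}.\]
\end{lemma}

\begin{proof}
The cosets $\gamma$ in \eqref{fourier} correspond bijectively to the coprime pairs $(c,d)$, so the frequencies $(mc,md)$ are distinct. By Parseval's identity,
\[\int_0^1\!\!\int_0^1|\phi(z)|^2\,dx_1\,dx_3=\sum_{m=1}^\infty\ \sum_{\gamma\in\U_2(\ZZ)\bs\SL_2(\ZZ)}|\phi_m(\gamma z_2,D)|^2.\]
The set $\{|x_2|\leq1,\ y_2\geq1/2\}$ is covered by finitely many fundamental domains for $\SL_2(\ZZ)$. On each of them the sum over $\gamma$ unfolds to the strip $0\leq x_2\leq1$. By \eqref{measure}, the integral in the lemma is therefore
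\[\ll\sum_{m=1}^\infty\int_0^\infty\!\!\int_0^\infty\!\!\int_0^1|\phi_m(z_2,D)|^2D^s\,\frac{dx_2\,dy_2}{y_2^2}\,\frac{dD}{D^2}.\]
We apply Parseval's identity to \eqref{fm}, return to the variables $y_1,y_2$, and replace them by $y_1/m$, $y_2/|n|$. The last expression becomes an absolute constant times
\[\sum_{m,n\geq1}\frac{|\lambda_\phi(m,n)|^2}{(m^2n)^s}\int_0^\infty\!\!\int_0^\infty|W_t(y_1,y_2)|^2(y_1^2y_2)^s\,\frac{dy_1\,dy_2}{(y_1y_2)^3}.\]
The sum is $\ll_{s,\eps}T^\eps$ by \eqref{RS}. In \eqref{stade}, the factors with $j=k$ depend only on $s$, and each of the other six is $\ll_s(1+|t_j-t_k|)^{(s-1)/2}$ by Stirling's formula. So the integral is $\ll_sT^{3(s-1)}$.
\end{proof}

\section{Proof of Theorem~\ref{pointwise}}

\subsection{From a point to a small ball}

\begin{lemma}\label{local}
For all $z\in\Hc_3$ and $0<r\leq1$ we have, with an absolute implied constant,
\[|\phi(z)|^2\ll r^{-2}(T+r^{-1})^3\int_{B(z,r)}|\phi(z')|^2\,dz'.\]
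\end{lemma}

\begin{proof}
Fix a function $h_0$ of type $1$ such that $h_0\geq0$ on $\af^*$ and $h_0(0)=1$. For instance, take the square of the Euclidean Fourier transform of a smooth, real, even function with small support and integral $1$. The function
\[h(\tau):=\sum_{\sigma\in S_3}h_0\bigl(r(\sigma\tau-t)\bigr)\]
is $S_3$-invariant and has type $r$. Hence $h=\hat f$ for a smooth radial function $f$ supported in $B(1,r)$. As $t$ is real, we have $h(t)\geq1$, so \eqref{meanvalue} and the Cauchy--Schwarz inequality give
\[|\phi(z)|^2\leq\int_{\Hc_3}|f(u)|^2\,du\ \int_{B(z,r)}|\phi(z')|^2\,dz'.\]
By \eqref{plancherel} and the substitutions $v=r(\sigma\tau-t)$, the first factor is
\[\ll r^{-2}\int_{\af^*}h_0(v)^2\bigl(1+|t|+r^{-1}|v|\bigr)^3\,dv\ll r^{-2}(T+r^{-1})^3.\qedhere\]
\end{proof}

\subsection{The mass of the ball}

Let $z$ be as in Theorem~\ref{pointwise}. The dual form $\tilde\phi(g):=\phi((g^{-1})^{\top})$ is again an arithmetically normalized Hecke--Maa{\ss} cusp form, tempered at infinity and with the same Laplace eigenvalue \cite[Sections~6.3--6.4]{G}. We have $\phi(z)=\tilde\phi(z^*)$ for $z^*:=y_1y_2\,w(z^{-1})^{\top}w\in\Hc_3$. The diagonal of $z^*$ is $(y_1y_2,y_2,1)$, so passing from $(\phi,z)$ to $(\tilde\phi,z^*)$ interchanges $y_1$ and $y_2$. Doing this if necessary, and then translating by $\U_3(\ZZ)$, we may assume that
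\begin{equation}\label{reduced}
y_1\geq y_2\geq\sqrt3/2,\qquad|x_1|,|x_2|,|x_3|\leq1/2.
\end{equation}
The maximum in Theorem~\ref{pointwise} is now $D=y_1^2y_2$.

Put $r:=\delta/y_2$, where $0<\delta\leq1/2$ is a small absolute constant. The coordinates on $\Hc_3$ are smooth, hence Lipschitz on $B(1,1)$. We can thus choose $\delta$ so that the coordinates $\xi_1,\xi_2,\xi_3,\eta_1,\eta_2$ of every $u\in B(1,r)$ satisfy
\[|\xi_j|,\ |\eta_j-1|\leq\frac1{4y_2}<\frac13.\]
The points of $B(z,r)$ are the products $z'=zu$ with such $u$, and their coordinates are
\[x_1'=x_1+y_1\xi_1,\qquad x_2'=x_2+y_2\xi_2,\qquad x_3'=x_3+x_2y_1\xi_1+y_1y_2\xi_3,\qquad y_j'=y_j\eta_j.\]
By \eqref{reduced}, it follows that
\[|x_1'|\leq y_1/y_2,\qquad|x_3'|\leq2y_1,\qquad|x_2'|\leq1,\qquad y_2'\geq1/2,\qquad\det z'\geq D/4.\]
The first four inequalities show that $B(z,r)$ is covered by $O(y_1^2/y_2)$ translates of $\Sc$ under integer shifts of $x_1'$ and $x_3'$. These shifts preserve $\phi$, the determinant and the measure. The fifth inequality and Lemma~\ref{mass} now give, for all $s>1$ and $\eps>0$,
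\begin{equation}\label{ball}
\int_{B(z,r)}|\phi(z')|^2\,dz'\ll_s\frac{y_1^2}{y_2}\,D^{-s}\int_\Sc|\phi(z')|^2(\det z')^s\,dz'
\ll_{s,\eps}\frac{T^\eps}{y_2^2}\left(\frac{T^3}{D}\right)^{s-1}.
\end{equation}

\subsection{Conclusion}

We insert \eqref{ball} into Lemma~\ref{local}. Since $r^{-1}\asymp y_2$ and $y_2^3\leq D$, we obtain
\[|\phi(z)|^2\ll_{s,\eps}T^\eps\,(T^3+D)\left(\frac{T^3}{D}\right)^{s-1}.\]
If $D\leq T^3$, we take $s=1+\eps$. As $D\gg1$, this gives $|\phi(z)|^2\ll_\eps T^{3+4\eps}$. If $D>T^3$, we take $s=2+2A$ and get $|\phi(z)|^2\ll_{\eps,A}T^{3+\eps}(D/T^3)^{-2A}$. In both cases
\[\phi(z)\ll_{\eps,A}T^{3/2+2\eps}\left(1+\frac{D}{T^3}\right)^{-A}.\]
This is Theorem~\ref{pointwise}, because $T=\lambda_\phi^{1/2}$.\qed

\section{Proof of Theorem~\ref{global}}\label{sec:global}

Every $\GL_3(\ZZ)$-orbit in $\Hc_3$ contains a point with $y_1,y_2\geq\sqrt3/2$, by reduction theory \cite[Section~1.3]{G}. At such a point, Theorem~\ref{pointwise} with $A=1$ gives $\phi(z)\ll_\eps\lambda_\phi^{3/4+\eps}$. The second assertion follows since $\lambda_\phi\geq1$.\qed

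\end{document}
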